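# Dispersionless limit of the Gelfand–Dickey hierarchy with sources for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gelfand–Dickey hierarchy with sources (GDHWS) is proved to have a dispersionless limit at all times, for every order $N$ and every flow. The data are smooth and periodic, and their symbol is assumed to take one fixed real value at $N$ distinct real points. For the KdV hierarchy with sources this is no restriction. The convergence is strong as long as the dispersionless hierarchy (dGDHWS) has a classical solution. After wave breaking the conserved densities still converge weakly, and their limits are determined by a uniquely solvable problem for $N$ harmonic functions.

PACS number: 02.30.Ik

## 1 Introduction

Dispersionless hierarchies are usually obtained by replacing Lax operators with their symbols. They have Hamiltonian structures and hodograph solutions [1–3], but these solutions generally break in finite time. Whether solutions of the dispersive equations converge, before and after breaking, is a separate question. It was studied for KdV by Lax and Levermore [4] and Venakides [5], and for the defocusing NLS hierarchy in [6]. Results up to the first breaking are given in [7] for the KdV hierarchy and in [8] for generalized KdV equations. Recently the limit was analysed for the Benjamin–Ono hierarchy [9]. Quastel and Rodriguez [10] established it for KP-II with smooth compactly supported data and for KdV with all real $L^2(\mathbb R)$ data. These works treat neither sources nor Gelfand–Dickey operators of order $N\ge3$.

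Soliton equations with self-consistent sources go back to Mel'nikov [11]; see [12] for the Gelfand–Dickey case. Dispersionless counterparts for KP appear in [13, 14]. Yang, Xiao and Zeng [15] derived the dispersionless KdV and Gelfand–Dickey hierarchies with sources, and gave a hodograph solution of the dispersionless KdV equation with sources (dKdVWS). Their derivation is formal. It assumes that the potential stays slowly varying and that the sources keep a WKB form, and it gives no information after breaking.

Here we prove that the limit exists for every $N$, every flow and all times, and that it equals the solution of the dGDHWS until that solution breaks. The main difficulty is that the Lax operator is not self-adjoint for $N\ge3$. We replace self-adjointness by an oscillation theory for its Miura factorization [16].

Several ideas are adapted from other settings. The monotone angle in the Appendix is a complex version of the sign-change count of Mallet-Paret and Smith [17], and the resulting separation of multipliers is analogous to the Harnack property of dimer spectral curves [18]. Formula (4.4) is modelled on trace formulas from Herglotz functions [19]. Subharmonicity of transfer matrices is used as in [20], and comparison with a family of reference states follows Kruzhkov [21]. Approximating local flows by resolvent flows is an idea of Killip and Vişan [22].

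Section 2 recalls the GDHWS, and Section 3 states the limit theorem. Section 4 gives estimates uniform in the dispersion, and Section 5 proves convergence. Section 6 identifies the limit with classical and hodograph solutions. Section 7 concludes, and two lemmas are proved in the Appendix.

## 2 The Gelfand–Dickey hierarchy with sources

Let $D=\epsilon\partial_X$ with $0<\epsilon\le1$, and let

$$L=D^N+u_{N-2}D^{N-2}+\dots+u_0 \tag{2.1}$$

have real smooth coefficients of period 1. We identify a solution of $L\psi=z\psi$ with $\Psi=(\psi,D\psi,\dots,D^{N-1}\psi)^t$.

Let $\mu_1(z),\dots,\mu_N(z)$ be the Floquet multipliers, in order of nonincreasing modulus. If $|\mu_j|>|\mu_{j+1}|$, let $\Pi_j(X,z)$ be the spectral projector of the monodromy matrix at $X$ belonging to $\mu_1,\dots,\mu_j$. Put $\Pi_0=0$, $\Pi_N=I$ and $P_j=\Pi_j-\Pi_{j-1}$. When $P_j$ is defined, its range is spanned by a Floquet solution $\psi^{(j)}$.

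A *source* is a triple $(\lambda_k,j_k,c_k)$, with constants $\lambda_k,c_k$, for which $P_{j_k}(X,\lambda_k)$ is defined. Let $\psi_k=\psi^{(j_k)}$ at $z=\lambda_k$, and let $\phi_k$ solve $L^*\phi_k=\lambda_k\phi_k$ with the reciprocal multiplier. Then $\phi_k(L-\lambda_k)=D\circ\ell_k$ for a differential operator $\ell_k$ of order $N-1$. We normalize the constant $\ell_k\psi_k$ to 1, so that $\psi_k\ell_k$ acts on $\ker(L-\lambda_k)$ as $P_{j_k}$.

For a real polynomial $f(\zeta)=\sum_{m=0}^Ma_m\zeta^m$, the GDHWS is

$$\epsilon L_T=\Big[B+\sum_{k=1}^nc_k\psi_kD^{-1}\phi_k,\ L\Big],\qquad B=f(L^{1/N})_+ . \tag{2.2}$$

Since $[\psi_k\ell_k,L]=[\psi_kD^{-1}\phi_k,L](L-\lambda_k)$, it has the Lax pair

$$L\psi=z\psi,\qquad \epsilon\psi_T=B\psi+\sum_k\frac{c_k}{z-\lambda_k}\,\psi_k\ell_k\psi . \tag{2.3}$$

Using $D\ell_k\psi=(z-\lambda_k)\phi_k\psi$, we write this as

$$D\Psi=\mathsf A\Psi,\qquad \epsilon\Psi_T=\Big(\mathsf B+\sum_k\frac{c_kP_{j_k}(X,\lambda_k)}{z-\lambda_k}\Big)\Psi . \tag{2.4}$$

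The entries of $\mathsf A$ and $\mathsf B$ are polynomials in $z$, in the $D^lu_i$ and in the entries of the $P_{j_k}(X,\lambda_k)$. The transfer matrix $\mathsf F(z)$ of (2.4) between two points of the $(X,T)$-plane is holomorphic for $z\ne\lambda_k$ and intertwines the monodromy matrices. Hence the multipliers are conserved.

For nonreal $z$, let $\zeta_j(z)$ be the $N$th root of $z$ with $(j-1)\pi/N<|\arg\zeta_j|<j\pi/N$. We use two groups of classical facts.

**(F1) Large spectral parameter** [23, 24]. Fix $\epsilon$ and let $\zeta=\zeta_j(z)\to\infty$ along a ray. Then $\psi=\psi^{(j)}$ is defined and

$$\frac{D\psi}{\psi}\sim\zeta+\sum_{l\ge1}\sigma_l\zeta^{-l},\qquad \frac{B\psi}{\psi}=f(\zeta)+O(\zeta^{-1}). \tag{2.5}$$

The conserved densities $\sigma_l$ are polynomials in the $D^au_i$. They equal $-l^{-1}\operatorname{res}L^{l/N}$ up to $D$-derivatives, and $\sigma_1=-u_{N-2}/N$. For a source with $j=1$ and $\lambda=\xi^N$, $\xi\to+\infty$, the resolvent expansion gives

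$$-N\xi^N[\psi D^{-1}\phi,L]\sim\sum_{m\ge1}\xi^{-m}[(L^{m/N})_+,L]. \tag{2.6}$$

These expansions hold in every $C^r$, uniformly for coefficients in a bounded subset of $C^\infty$.

**(F2) Slowly varying coefficients** [24, 25]. Suppose that the $u_i$ are bounded in $C^\infty$ and tend to $U_i$ as $\epsilon\to0$. Put $\mathcal L=p^N+\sum U_ip^i$, and order the roots $p_1,\dots,p_N$ of $\mathcal L=z$ by nonincreasing real part. Suppose that $\operatorname{Re}p_j>\operatorname{Re}p_{j+1}$ for all $X$ and all $z$ in a compact set. Then $|\mu_j|>|\mu_{j+1}|$ there for small $\epsilon$. Moreover $\Pi_j$ tends uniformly to the spectral projector of the companion matrix of $\mathcal L-z$ belonging to $p_1,\dots,p_j$.

## 3 Dispersionless limit

We make two assumptions.

**(A1)** The initial coefficients are bounded in $C^\infty$ and converge as $\epsilon\to0$ to those of $\mathcal L^0(X,p)$. For some real $\lambda_0$, the polynomial $\mathcal L^0(X,\cdot)-\lambda_0$ has $N$ distinct real roots for every $X$.

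Let $p_j^0(X,z)$ be the roots of $\mathcal L^0=z$, ordered as in (F2).

**(A2)** If $\lambda_k$ is real, then $c_k$ is real and $p^0_{j_k}(X,\lambda_k)$ is a simple real root for every $X$. The other sources occur in conjugate pairs $(\lambda,j,c)$, $(\bar\lambda,j,\bar c)$.

For $N=2$, (A1) holds with any $\lambda_0$ above the maximum of the potential. In general we may take $\lambda_0\ne\lambda_k$ and replace $L$ by $L-\lambda_0$, which only changes $f$ and shifts the $\lambda_k$. So we assume $\lambda_0=0$.

The dGDHWS of [15], with integration constants $c_k$, is

$$\mathcal L_T=\mathcal Q_p\mathcal L_X-\mathcal Q_X\mathcal L_p,\qquad \mathcal Q=f(\mathcal L^{1/N})_++\sum_k\frac{c_k}{\mathcal L_p(\hat p_k)(p-\hat p_k)}. \tag{3.1}$$

Here $\hat p_k(X,T)$ is the simple root of $\mathcal L=\lambda_k$ that continues $p^0_{j_k}(X,\lambda_k)$.

To describe the limit at all times, set $Z=\{0,\lambda_1,\dots,\lambda_n\}$ and

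$$I_j=(-1)^j(0,\infty),\quad G_j=\mathbb C\setminus\overline{I_j}\quad(1\le j<N),\qquad G_N=\mathbb C,$$

$$\eta_j^0(Y,z)=\int_0^Y\operatorname{Re}(p_j^0-p_{j+1}^0)(X',z)\,dX'. \tag{3.2}$$

**Problem H.** Given $(X,T)$, find real functions $h_1,\dots,h_N$, harmonic in $\mathbb C\setminus(\mathbb R\cup Z)$ and invariant under $z\mapsto\bar z$, with the following properties.

- **(H1)** For $j\le N$, the sum $h_1+\dots+h_j$ extends harmonically to $G_j\setminus Z$.
- **(H2)** For $j<N$ and every real $Y$, the function $|h_j-h_{j+1}-\eta_j^0(Y,\cdot)|$ extends subharmonically across $I_j\setminus Z$.
- **(H3)** The function $h_j-T\operatorname{Re}\sum_{k:\,j_k=j}c_k/(z-\lambda_k)$ is bounded on bounded sets, and $h_j-\operatorname{Re}(X\zeta_j+Tf(\zeta_j))\to0$ uniformly as $z\to\infty$.

**Theorem.** *Assume (A1) and (A2).*

*(a) For small $\epsilon$, (2.2) has a real smooth periodic solution for all $T\in\mathbb R$. Every such solution satisfies $|D^lu_i|\le C_l$, with $C_l$ independent of $X$, $T$ and $\epsilon$.*

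*(b) Problem H has exactly one solution $h_j(X,T,z)$. For any choice of solutions in (a), the Floquet solutions evolving by (2.3) satisfy*

$$\epsilon\log\left|\frac{\psi^{(j)}(X,T,z)}{\psi^{(j)}(0,0,z)}\right|\longrightarrow h_j(X,T,z)\qquad(\epsilon\to0),$$

*locally uniformly in $(X,T)\in\mathbb R^2$ and $z\notin\mathbb R\cup Z$.*

*(c) For large $|z|$ there is a convergent expansion with real coefficients*

$$h_j=\operatorname{Re}\Big(X\zeta_j+Tf(\zeta_j)+\sum_{l\ge1}S_l(X,T)\zeta_j^{-l}\Big).$$

*For every $T$ and $l$, $\sigma_l\to\partial_XS_l$ in the weak-star topology of $L^\infty$.*

*(d) Suppose that (3.1) has a real periodic $C^1$ solution $\mathcal L=p^N+\sum U_ip^i$ for $0\le T<T_*$, with initial value $\mathcal L^0$. Then $u_i\to U_i$ in $L^q(0,1)$ for each such $T$ and all $q<\infty$.*

## 4 Uniform estimates for GDHWS

Call $L$ *factorizable* if $L=(D-v_N)\cdots(D-v_1)$ with real smooth periodic $v_i$. For a solution of $L\psi=z\psi$ put $y_1=\psi$, $y_{i+1}=(D-v_i)y_i$ and $w_i=y_{i+1}/y_i$. Then

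$$Dy_i=v_iy_i+y_{i+1},\qquad y_{N+1}=zy_1, \tag{4.1}$$

$$Dw_i=w_i(v_{i+1}-v_i+w_{i+1}-w_i),\qquad w_1\cdots w_N=z, \tag{4.2}$$

with indices modulo $N$ in (4.2). The vectors $y$ and $\Psi$ are related by a unipotent triangular matrix with entries polynomial in the $D^lv_i$.

Define the *gap set* $\Sigma$ to consist of $0$ and the points $\zeta=re^{\pm i\pi j/N}$, $r>0$, $1\le j<N$, at which $\mu_j(\zeta^N)$ is real. It depends only on the multipliers. The next two lemmas are proved in the Appendix.

**Lemma 1.** *Let $L$ be factorizable.*

*(a) If $j<N$ and $z\in G_j$, then $|\mu_j|>|\mu_{j+1}|$. On a compact subset of $G_j$, the projector $\Pi_j$ in the coordinates $y$ has a bound depending only on that subset and on $\max|v_i|$.*

*(b) For nonreal $z$, the $w_i$ formed from $\psi^{(j)}$ are finite and lie in the open half-plane, upper or lower, that contains $\zeta=\zeta_j(z)$.*

*(c) As a function of $\zeta$, the principal value of $\log(w_i/\zeta)$ extends holomorphically to $\mathbb C\setminus\Sigma$.*

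Applied to constant $v_i$, part (a) shows that for every polynomial $\mathcal L$ with real roots,

$$\operatorname{Re}p_j(z)>\operatorname{Re}p_{j+1}(z)\qquad(z\in G_j). \tag{4.3}$$

For $z\in I_j$ the pair $p_j,p_{j+1}$ is therefore invariant under conjugation. So under (A2) no other root has the same real part as $p^0_{j_k}(X,\lambda_k)$. By (F2), the sources are defined for small $\epsilon$.

At $z=0$, (A1) and (F2) give real Floquet solutions $\psi^{(1)},\dots,\psi^{(N)}$. Let $W_j$ be the $D$-Wronskian of the first $j$, with $W_0=1$. If no $W_j$ has a zero, the Frobenius formula factorizes $L$ with $v_j=D\log|W_j/W_{j-1}|$.

**Lemma 2.** *For small $\epsilon$, the Wronskians $W_j$ of $L|_{T=0}$ have no zeros. Its gap set satisfies $\int_\Sigma|\zeta|^s|d\zeta|\le C_s$ for all $s\ge0$. For some fixed $R$, the length of $\Sigma\cap\{|\zeta|>R\}$ tends to zero with $\epsilon$.*

Let $\mathcal M_\epsilon$ be the set of factorizable operators (2.1) having the same multipliers as $L|_{T=0}$ for all $z$.

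**Proposition 3.** *The following bounds are uniform in $X$, in small $\epsilon$ and in $L\in\mathcal M_\epsilon$.*

*(a) Each $D^lv_i$ is bounded, and the $w_i^{\pm1}$ are bounded on compact sets of nonreal $z$.*

*(b) All $P_j$ are holomorphic and bounded in a fixed disc about $0$, and so is $P_{j_k}$ in a fixed disc about $\lambda_k$.*

*Proof.* (a) By Lemma 1, $|\operatorname{Im}\log(w_i/\zeta)|<\pi$. Hence $g_i=\tanh\big(\tfrac14\log(w_i/\zeta)\big)$ is holomorphic off $\Sigma$, with $|g_i|<1$. Its distributional $\bar\partial$-derivative is given by its jump across $\Sigma$, which has modulus at most 2. By (F1), $g_i\to0$ along rays on which $\zeta^N$ is nonreal. Liouville's theorem now gives

$$g_i(\zeta)=\int_\Sigma\frac{\rho_i(s)\,ds}{s-\zeta},\quad|\rho_i|\le\frac1\pi,\qquad w_i=\zeta\Big(\frac{1+g_i}{1-g_i}\Big)^2. \tag{4.4}$$

By Lemma 2, along each such ray

$$w_i\sim\zeta+\sum_{l\ge0}w_{il}\zeta^{-l}, \tag{4.5}$$

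with uniform bounds on all coefficients and remainders.

By (2.5), $w_{i0}=-v_i$. Substituting (4.5) in (4.2) expresses each $Dw_{il}$ as a polynomial in the coefficients of (4.5). By induction every $D^lv_i$ is such a polynomial, and so is bounded.

Also $|g_i|\le\frac12$ at a fixed distant point of each sector of $\{\zeta^N\notin\mathbb R\}$. The Schwarz lemma then gives $|g_i|\le c<1$ on compact subsets of the sector, which bounds $w_i^{\pm1}$. From now on, bounds in the coordinates $y$ and $\Psi$ are equivalent.

(b) By (F2), the relevant multipliers have isolated moduli in fixed discs. This gives holomorphy throughout $\mathcal M_\epsilon$. For a nonreal centre, the bound is Lemma 1(a).

For a real centre, let $E(z)$ be the matrix whose $j$th column is $(1,w_1,w_1w_2,\dots,w_1\cdots w_{N-1})^t$ at $\zeta_j(z)$. It diagonalizes all the $P_j$. In $\operatorname{Im}z>0$, each $w_i$ is a Herglotz function up to sign and is bounded at $z=i$. Thus $\|E\|\le C(\operatorname{Im}z)^{1-N}$ for bounded $z$. Moreover $\det E\neq0$, and $|\det E(i)|\ge c$ by Lemma 1(a).

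Take a bounded $z$ with $\tau=\operatorname{Im}z$ small. Join it to $i$ by a Harnack chain of $O(\log(1/\tau))$ discs in a bounded part of $\{\operatorname{Im}>\tau/2\}$. There the function $\log(C\tau^{-N^2})-\log|\det E|$ is positive and harmonic. Harnack's inequality gives $-\log|\det E(z)|\le C\tau^{-a}$ for a fixed $a$. By Cramer's rule and conjugation symmetry,

$$\log\|P_j(z)\|\le C|\operatorname{Im}z|^{-a}.$$

The Levinson–Sjöberg theorem [26] states that functions holomorphic in a rectangle and bounded by $m(|\operatorname{Im}z|)$, where $m$ is decreasing and $\int_0\log\log m<\infty$, are uniformly bounded on compact subsets. This proves (b) in smaller discs. ∎

**Proof of Theorem (a).** Let $L(T)$ be a smooth solution on an interval containing 0. Its multipliers are conserved, so the $W_j$ can be chosen continuous in $T$. They have no zeros at $T=0$, and this is an open condition. While it holds, Proposition 3 gives $|DW_j|\le C|W_j|$.

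At a limiting time, each $W_j$ therefore either has no zero or vanishes identically. The first identically vanishing $W_j$ would make the Floquet solutions linearly dependent. Hence $L(T)\in\mathcal M_\epsilon$ throughout, which proves the bounds.

For existence, fix $\epsilon$ and first let $f=0$. Let $\mathcal E_r$ be the Banach space of periodic coefficients with $u_i\in C^{r+i}$. For these, $\psi_k,\phi_k\in C^{r+N}$. The operator $[\psi_kD^{-1}\phi_k,L]$ has order at most $N-2$. Its coefficient of $D^b$ is a sum of products of $u_a$, $\psi_k$ and $\phi_k$ carrying $a-1-b\geq0$ derivatives in total, where $u_N=1$.

So the right side of (2.2) is a smooth map $\mathcal E_r\to\mathcal E_{r+1}$ on the open set where the sources are defined. It is real by (A2). Picard's theorem gives a local smooth solution. This solution stays in $\mathcal M_\epsilon$, whose closure is compact and has the same multipliers, so it is global.

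For general $f$, put $\xi_l=l\varrho$ for $1\le l\le M$, and solve

$$\sum_l\alpha_l\xi_l^{-m}=a_m\qquad(1\le m\le M).$$

Then $\alpha_l=O(\varrho^M)$ as $\varrho\to\infty$. Replace $B$ by the additional sources $(\xi_l^N,1,-N\xi_l^N\alpha_l)$, which are defined by Lemma 1(a). The resulting solutions are global and lie in $\mathcal M_\epsilon$. By (2.6), the additional sources contribute $[B,L]+O(1/\varrho)$ in every $C^r$. The Arzelà–Ascoli theorem gives a global solution of (2.2) as $\varrho\to\infty$. ∎

## 5 Convergence for all times

**Proposition 4.** *Problem H has at most one solution.*

*Proof.* Work in a small disc centred on $I_j\setminus Z$. Put $\theta=h_j-h_{j+1}$, $\theta_Y=\eta^0_j(Y,\cdot)$ and $\gamma=\theta_1$. The function $\theta$ is bounded, and $\theta_Y(z)$ is continuous in $(Y,z)$. For integers $m$ we have $\theta_m=m\gamma$. By (4.3), $\gamma>0$ off the real axis.

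*Step 1. Both $(\theta-\theta_Y)_+$ and $(\theta_Y-\theta)_+$ extend subharmonically.*

Let $a=\theta-\theta_Y$. The bounded subharmonic function $|a|$ lies in $H^1_{\rm loc}$. Off the axis $a$ is smooth, with $|\nabla a|=|\nabla|a||$ almost everywhere. Its two traces on the axis agree by symmetry, so $a\in H^1_{\rm loc}$.

Test $\Delta|a|\ge0$ against $\chi\min(a_+/\delta,1)$, where $0\le\chi\in C_c^\infty$. Dropping a nonnegative term gives

$$\int\min(a_+/\delta,1)\,\nabla a_+\cdot\nabla\chi\le0.$$

Letting $\delta\to0$ yields $\Delta a_+\ge0$. The same argument applies to $-a$.

*Step 2. The function $\theta$ extends continuously to the axis, and vanishes wherever $\gamma$ does.*

The subharmonic functions $(\pm\theta-m\gamma)_+$ tend to zero boundedly and almost everywhere as $m\to\infty$. By the mean value inequality they do so locally uniformly. Hence $\theta(z)\to0$ as $z\to\lambda$ whenever $\gamma(\lambda)=0$.

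If $\gamma(\lambda)>0$, both $m\gamma\pm\theta$ are positive near $\lambda$ for large $m$, and so extend subharmonically by (H2). The two extensions are upper semicontinuous. Their sum equals the continuous function $2m\gamma$ almost everywhere, hence everywhere. Both are therefore continuous.

*Step 3. Comparison.*

Let $h'$ be a second solution, with corresponding $\theta'$. Suppose that $\theta(\lambda)>\theta'(\lambda)$ at a real point. Then $\gamma(\lambda)>0$ by Step 2, so $Y\mapsto\theta_Y(\lambda)$ maps onto $\mathbb R$. Choose $Y$ with $\theta'(\lambda)<\theta_Y(\lambda)<\theta(\lambda)$. Near $\lambda$,

$$|\theta-\theta'|=|\theta-\theta_Y|+|\theta_Y-\theta'|,$$

which is subharmonic. The opposite inequality is treated alike, and at zeros of $|\theta-\theta'|$ the mean value inequality is trivial. So $|\theta-\theta'|$ is subharmonic in the disc.

Put $e_j=h_j-h_j'$. Near a real $\lambda\notin Z$, the indices split into the pairs $(j,j+1)$ with $\lambda\in I_j$, and possibly the single indices $1$ and $N$. By (H1), the single $e_j$ and the pair sums $e_j+e_{j+1}$ are harmonic. We have shown that $|e_j-e_{j+1}|$ is subharmonic for each pair.

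Thus $\sum e_j^2$ is subharmonic on $\mathbb C\setminus Z$. By (H3) it is bounded, so $Z$ is removable, and it tends to zero at infinity. It vanishes by the maximum principle. ∎

**Proof of Theorem (b) and (c).** For $\zeta=\zeta_j(z)$ define

$$S^\epsilon(X,T,\zeta)=\epsilon\log\frac{\psi^{(j)}(X,T,z)}{\psi^{(j)}(0,0,z)},$$

using the branch continuous in $(X,T)$ that vanishes at the origin. Both $S^\epsilon_X=v_1+w_1$ and $S^\epsilon_T$ are polynomials in $z$, the $(z-\lambda_k)^{-1}$ and the $w_i$, with uniformly bounded coefficients.

By Proposition 3, every sequence $\epsilon\to0$ has a subsequence along which $S^\epsilon\to S$ locally uniformly for $z\notin\mathbb R\cup Z$. Put $h_j=\operatorname{Re}S(\zeta_j)$. These functions are harmonic and symmetric in $z$. By (F2), $h_j(Y,0,z)=\int_0^Y\operatorname{Re}p_j^0\,dX'$. We show that $h$ solves Problem H.

*Conditions (H1) and (H2).* For $z\notin\mathbb R\cup Z$, the transfer matrix in the coordinates $y$ is

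$$\mathsf F=E_{\rm end}\operatorname{diag}\big(e^{\delta S^\epsilon(\zeta_j)/\epsilon}\big)E_{\rm start}^{-1}, \tag{5.1}$$

where $\delta$ denotes the increment between the endpoints. The matrices $E^{\pm1}$ are bounded by Lemma 1 and Proposition 3. By (2.4) and Gronwall's inequality, $\epsilon\log\|\mathsf F\|\le C$ on compact subsets of $\mathbb C\setminus\{\lambda_1,\dots,\lambda_n\}$, including real points.

The logarithm of the norm of a holomorphic matrix is subharmonic. A sequence of subharmonic functions that is bounded above either tends locally uniformly to $-\infty$, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function [27, Theorem 4.1.9]. So a finite pointwise limit of such a sequence off the real axis extends subharmonically.

Apply this to $\epsilon\log\|\bigwedge^j(\mathsf F\Pi_j)\|$ on $G_j\setminus Z$. By (5.1), its limit is $\delta(h_1+\dots+h_j)$. Exchanging the endpoints changes the sign of this limit, so it is harmonic. This is (H1).

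Next take $\mathsf F(\Pi_{j+1}-\Pi_{j-1})$ from $(Y,0)$ to $(X,T)$. It is holomorphic near $I_j\setminus Z$, where $\Pi_{j\pm1}$ are bounded by Lemma 1(a). Hence $\max(\delta h_j,\delta h_{j+1})$ extends subharmonically. Subtracting the harmonic function $\frac12(\delta h_j+\delta h_{j+1})$ gives (H2).

*Condition (H3).* By Proposition 3(b), $(P_{j_k}(z)-P_{j_k}(\lambda_k))/(z-\lambda_k)$ is uniformly bounded near $\lambda_k$. So (2.4) gives, uniformly for bounded $z\notin\mathbb R\cup Z$,

$$\epsilon\partial_X\log\|\Psi^{(j)}\|=O(1),\qquad \epsilon\partial_T\log\|\Psi^{(j)}\|=\operatorname{Re}\sum_{k:\,j_k=j}\frac{c_k}{z-\lambda_k}+O(1).$$

This proves the first part of (H3).

For the second part, restrict the integral in (4.4) to $|s|\le R$, and call the resulting functions $\hat w_i$. For a fixed large $R'$ they are holomorphic and $O(|\zeta|)$ in $|\zeta|>R'$. By Lemma 2, $w_i-\hat w_i\to0$ there when $\zeta^N\notin\mathbb R$, uniformly in $(X,T)$. Insert $\hat w_i$ in $S_X^\epsilon$ and $S_T^\epsilon$, and integrate along a fixed path. Montel's theorem shows that $S$ extends holomorphically to $|\zeta|>R'$, with polynomial growth.

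Along the ray $\arg\zeta=\pi/(2N)$, (4.5) gives an expansion uniform in $\epsilon$:

$$S^\epsilon\sim X\zeta+Tf(\zeta)+\sum_{l\ge1}S_l^\epsilon\zeta^{-l},\qquad\partial_XS^\epsilon_l=\sigma_l .$$

The polynomial part is identified by (2.5), because the source terms in (2.3) contribute $O(\zeta^{N-1}/z)$. By uniformity, these coefficients converge to the Laurent coefficients of $S$, which are real by symmetry. This completes (H3) and gives the expansion in (c).

By Proposition 4 the limit $h$ does not depend on the subsequence, which proves (b). Since $h$ determines the $S_l$, we also have

$$\int_0^X\sigma_l\,dX'\to S_l(X,T)-S_l(0,T).$$

The $\sigma_l$ are uniformly bounded, so (c) follows. ∎

## 6 Classical and hodograph solutions for dGDHWS

**Proof of Theorem (d).** While $\mathcal L$ has simple real roots, its critical points $p_c$ are simple and real. By (3.1), each critical value $r=\mathcal L(p_c)$ obeys $r_T=\mathcal Q_p(p_c)r_X$, so it stays away from zero. The roots therefore remain real and simple for $T<T_*$. In particular (4.3) holds, and $\hat p_k=p_{j_k}(\lambda_k)$ by continuity.

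For $z\notin\mathbb R\cup Z$, equation (3.1) gives $\partial_Tp_j=\partial_X(\mathcal Q(p_j))$. So we may define

$$\bar h_j=\operatorname{Re}\int_{(0,0)}^{(X,T)}\big(p_j\,dX+\mathcal Q(p_j)\,dT\big). \tag{6.1}$$

We claim that $\bar h$ solves Problem H. Condition (H1) follows from (4.3), since symmetric functions of a separated group of roots are holomorphic. Condition (H3) follows from

$$\mathcal Q(p_j)=\sum_{k:\,j_k=j}\frac{c_k}{z-\lambda_k}+O(1)$$

on bounded sets, and from $p_j=\zeta_j+O(1/\zeta_j)$ and $\mathcal Q(p_j)=f(\zeta_j)+O(1/\zeta_j)$ at infinity.

For (H2), fix $\lambda\in I_j\setminus Z$ and put

$$\eta=\bar h_j-\bar h_{j+1},\qquad d=(p_j-p_{j+1})^2,\qquad\beta=\frac{\mathcal Q(p_j)-\mathcal Q(p_{j+1})}{p_j-p_{j+1}}.$$

Being symmetric in the pair, $d$ and $\beta$ are holomorphic in $z$ near $\lambda$ and $C^1$ in $(X,T)$. They are real for real $z$ and satisfy $d_T=\beta d_X+2\beta_Xd$. The function $\eta$ is continuous in $z$, and at $z=\lambda$

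$$\eta_X=\sqrt{d_+},\qquad\eta_T=\beta\sqrt{d_+}.$$

Thus both $\eta(\lambda)$ and the sign of $d(\lambda)$ are constant along the curves $\dot X=-\beta(X,T,\lambda)$.

Suppose that $\eta(X,T,\lambda)>\eta(Y,0,\lambda)$, and follow the curve through $(X,T)$ back to $(X_0,0)$. Then $X_0>Y$, and $d(Y',0,\lambda)>0$ for some $Y'\in(Y,X_0)$. The curve from $(Y',0)$ reaches time $T$ at some $X'<X$.

Compute $\eta(X,T,z)-\eta(Y,0,z)$ along the path

$$(Y,0)\to(Y',0)\to(X',T)\to(X,T),$$

using that curve for the middle part. On it $d(\lambda)>0$, so its contribution is harmonic for $z$ near $\lambda$. The other two parts are integrals, in the positive direction, of the subharmonic function $|\operatorname{Re}\sqrt d|$. Hence $|\eta(X,T,\cdot)-\eta(Y,0,\cdot)|$ is subharmonic near $\lambda$.

The opposite inequality is symmetric, and in the case of equality the mean value inequality at $\lambda$ is trivial. This proves (H2), and Proposition 4 gives $h=\bar h$.

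It remains to obtain strong convergence. At $z=0$ the system (4.1) is triangular. For the transfer from $(Y,T)$ to $(X,T)$, the $(j,j)$ entry of $\mathsf FP_j$ is $\exp(\epsilon^{-1}\int_Y^Xv_j)$. By Proposition 3(b), $\epsilon\log\|\mathsf FP_j\|$ is subharmonic and uniformly bounded above near $z=0$. The mean value inequality on a small circle and Fatou's lemma give

$$\limsup_{\epsilon\to0}\int_Y^Xv_j\,dX'\le\int_Y^Xp_j(X',T,0)\,dX',$$

because $p_j$ is holomorphic near $z=0$. Exchanging $X$ and $Y$ shows that $v_j\to p_j(\cdot,T,0)$ weakly. By part (c) with $l=1$,

$$\int_0^1\sum_j v_j^2\,dX=-2\int_0^1u_{N-2}\,dX\ \longrightarrow\ -2\int_0^1U_{N-2}\,dX=\int_0^1\sum_j p_j(X,T,0)^2\,dX.$$

So the convergence is strong in $L^2$.

For smooth periodic $\varphi$ we have $\|D^l(v_j-\varphi)\|_2^2\le\|v_j-\varphi\|_2\|D^{2l}(v_j-\varphi)\|_2$. Taking $\varphi$ close to the limit shows that $D^lv_j\to0$ in $L^2$ for $l\ge1$. The $u_i$ are polynomials in the uniformly bounded $D^lv_j$, so $u_i\to U_i$ in every $L^q$ with $q<\infty$. ∎

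As an example, return to the unshifted operator and take $N=2$, $f=\zeta^3$, $j_k=1$, $c_k=2\lambda_k^2$ and $\lambda_k>\max U^0$. Then (3.1) is the dKdVWS of [15],

$$U_T=\frac32UU_X-2\sum_k\Big(\frac{\lambda_k^2}{\sqrt{\lambda_k-U}}\Big)_X. \tag{6.2}$$

Its hodograph solution is

$$U=U^0\big(X+b(U)T\big),\qquad b(U)=\frac32U-\sum_k\frac{\lambda_k^2}{(\lambda_k-U)^{3/2}}. \tag{6.3}$$

For every nonconstant smooth periodic $U^0$, this solution breaks at the finite time $T_*=1/\max\partial_Xb(U^0)$. The Theorem shows that the dispersive solution converges strongly to (6.3) for $0\le T<T_*$, and weakly to $-2\partial_XS_1$ for all $T$.

## 7 Conclusion

The formal limit of [15] has been justified for every order and every flow, and continued past wave breaking by Problem H. No analyticity of the data is needed, and the number of their extrema is arbitrary.

The result is confined to smooth periodic data, and for $N\ge3$ assumption (A1) is a restriction. Real sources whose root $\hat p_k$ is multiple or nonreal are not covered. After breaking, the quantities shown to converge are the conserved densities. These include the coordinates $\operatorname{res}L^{l/N}$, $1\le l<N$, but weak convergence of every coefficient $u_i$ is not asserted.

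## Appendix

### Proof of Lemma 1

Use the variable $x=X/\epsilon$. At first let the $v_i$ in (4.1) be any bounded measurable real functions, and let $z\ne0$. Call $x$ *regular* for a nonzero solution if no $y_i(x)$ vanishes. If one component vanished on an interval, all would. So the regular points form an open dense set. On it define

$$\Theta=\sum_{i=1}^N|\operatorname{Arg}w_i|.$$

With $b_i=\operatorname{Im}w_i$, equation (4.2) gives almost everywhere

$$\Theta'=\sum_i(b_{i+1}-b_i)\operatorname{sgn}b_i=-\sum_i\big(|b_{i+1}|-b_{i+1}\operatorname{sgn}b_i\big)\le0. \tag{A.1}$$

The initial vectors whose solutions have an irregular point form a null set. Indeed, they are covered by locally Lipschitz images of $\mathbb R\times\mathbb C^{N-1}$ in $\mathbb C^N$. By approximation, $\Theta$ is nonincreasing on the whole regular set of every nonzero solution.

Equality in (A.1) forces the $b_i$ to be all positive, all negative or all zero. In each case $z=\prod w_i=|z|e^{\pm i\Theta}$. Consequently,

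$$\text{if }z\in G_j\text{ and }j<N,\text{ then }\Theta\text{ cannot equal }j\pi\text{ on an interval.} \tag{A.2}$$

*(a)* Now let $v$ be periodic and $z\in G_j$. Let $V_\rho$ be the span of the Floquet solutions whose multipliers have modulus $\rho$. Each nonzero $y\in V_\rho$ is a limit of its own rescaled translates by arbitrarily many periods, so its $\Theta$ is constant. This constant is continuous on the connected set $V_\rho\setminus\{0\}$, and it differs from $j\pi$ by (A.2). Call $\rho$ *low* or *high* according as it is below or above $j\pi$.

Decompose a general solution into generalized eigenvectors of the monodromy. By the Jordan form, its normalized forward translates accumulate in the $V_\rho$ with the largest $\rho$ present. Its backward translates accumulate in the one with the smallest. Monotonicity of $\Theta$ therefore gives two conclusions.

- Every low modulus exceeds every high modulus.
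- Let $F^+$ and $F^-$ be the sums of the generalized eigenspaces with low and high moduli. At regular points, $\Theta<j\pi$ on $F^+$ and $\Theta>j\pi$ on $F^-$.

Deform $v$ to $0$ through $tv$, $0\le t\le1$. Limits of normalized Floquet solutions are Floquet solutions, and their values of $\Theta$ converge. So $\dim F^+$ is constant along the deformation. For $v=0$, the solutions $y_i=\zeta^{i-1}e^{\zeta x}$ with $\zeta^N=z$ have $\Theta=N|\arg\zeta|$, and exactly $j$ of these values are below $j\pi$. Hence $|\mu_j|>|\mu_{j+1}|$, and $\Pi_j$ projects onto $F^+$ along $F^-$.

Suppose that the uniform bound fails. After translation, there are uniformly bounded potentials, parameters converging in $G_j$, and unit vectors in $F^+$ and $F^-$ at $x=0$ with a common limit. Pass to a weak-star limit of the potentials. Both sequences of solutions converge locally uniformly to the same nonzero solution of the limiting system. At its regular points $\Theta\le j\pi$ and $\Theta\ge j\pi$, contrary to (A.2).

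*(b)* For nonreal $z$, the argument for (a) applies to every index. So the constant $\Theta$ of $\psi^{(j)}$ lies between $(j-1)\pi$ and $j\pi$. By the equality case of (A.1), at almost every regular point the $b_i$ have one strict sign, and

$$\sum_i\operatorname{Arg}w_i=N\arg\zeta_j. \tag{A.3}$$

By continuity, $\operatorname{Im}(y_{i+1}\bar y_i)\operatorname{Im}\zeta_j\ge0$ at every $x$.

For fixed $x$, (F1) shows that $w_i$ is a nonconstant meromorphic function of $z$ in each half-plane. By the open mapping theorem it is finite and takes values in the open half-plane containing $\zeta_j$. In particular every point is regular, and (A.3) holds everywhere.

*(c)* By (A.3), $\arg(w_i/\zeta)\to0$ as $\zeta$ approaches $\mathbb R\setminus\{0\}$. Since $w_i(\bar\zeta)=\overline{w_i(\zeta)}$, Schwarz reflection gives the extension there.

Let $\lambda\in I_j$, with $\mu_j(\lambda)$ nonreal. By (a), $\mu_j(\lambda)$ and $\mu_{j+1}(\lambda)$ are conjugate and simple. They have Floquet solutions that are holomorphic in $z$ near $\lambda$.

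For either solution, some $\operatorname{Im}(y_{i+1}\bar y_i)$ is nonzero at some $x$ when $z=\lambda$. Otherwise the solution would be a constant multiple of a real one on a regular interval, hence everywhere, and its multiplier would be real. This sign persists for $z$ near $\lambda$.

The roots $\zeta_j(z)$ and $\zeta_{j+1}(z)$ lie in opposite half-planes. By (b), on both sides of the real $z$-axis our solution belongs to the root in the same half-plane. So $w_i$ continues meromorphically across the ray. By the open mapping theorem it stays in its open half-plane, which proves (c). ∎

### Proof of Lemma 2

At $z=0$, (F2) gives $D^a\psi^{(j)}/\psi^{(j)}\to(p_j^0)^a$ uniformly for $a<N$. Thus $W_j/(\psi^{(1)}\cdots\psi^{(j)})$ tends to a nonzero Vandermonde determinant. This proves the first assertion.

For the gaps we use WKB diagonalization [24] with small parameter $\epsilon/\zeta$. Fix $K\ge2$, and let $q(X,\zeta)$ be the sum of the first $K$ terms of the WKB series for $D\psi/\psi$. It is periodic in $X$ and holomorphic in $\zeta$, with $q(X,\bar\zeta)=\overline{q(X,\zeta)}$.

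There is an $R$, independent of $K$, such that the following holds when $|\zeta|\ge R$ and $\epsilon/|\zeta|$ is below a constant depending on $K$. Both $q/\zeta$ and $q_\zeta$ are close to 1. If $q_a$ are the values of $q$ at the $N$ roots of $z$, a periodic change of frame turns $L\psi=z\psi$ into

$$D\chi=(\operatorname{diag}q_a+\mathcal R)\chi,\qquad\|\mathcal R\|\le\delta=C_K\,\epsilon\,(\epsilon/|\zeta|)^{K-1}<\tfrac12. \tag{A.4}$$

Let $z$ be real. Then $\operatorname{Re}(q_a-q_b)$ vanishes identically for equal or conjugate roots. For other pairs it has modulus at least 1 everywhere.

Put $\kappa_a=\int_0^1q_a\,dX$. Let $\chi$ be a Floquet solution of (A.4) with multiplier $e^{\kappa/\epsilon}$, and suppose that $s=\kappa-\kappa_a$ has $|\operatorname{Re}s|\le\frac12$. The periodic vector $\tilde\chi=\chi\exp\big(-\epsilon^{-1}\int_0^X(q_a+s)\big)$ satisfies

$$(D+s+q_a-q_b)\tilde\chi_b=(\mathcal R\tilde\chi)_b.$$

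If $\operatorname{Re}q_b\not\equiv\operatorname{Re}q_a$, the operator on the left is bounded below by $\frac12$ in periodic $L^2$. Otherwise it is normal, with lower bound $\operatorname{dist}(\kappa,\kappa_b+2\pi i\epsilon\mathbb Z)$. So this distance is at most $\delta$ for some $b$ with $\operatorname{Re}q_b\equiv\operatorname{Re}q_a$.

Apply this with $t\mathcal R$ in place of $\mathcal R$, for $0\le t\le1$. By continuity, a multiplier starting at $e^{\kappa_a/\epsilon}$ keeps $|\operatorname{Re}s|\le\delta$. For $\zeta=re^{i\pi j/N}$, the multipliers $\mu_j,\mu_{j+1}$ are thus those issuing from the roots $\zeta$ and $\bar\zeta$. If they are real, then

$$\operatorname{dist}\Big(\operatorname{Im}\int_0^1q(X,\zeta)\,dX,\ \pi\epsilon\mathbb Z\Big)\le\delta.$$

The $r$-derivative of this imaginary part lies between positive constants. So the part of $\Sigma$ with $r\le|\zeta|\le r+1$ has length $O(\delta/\epsilon)=O_K\big((\epsilon/r)^{K-1}\big)$.

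The excluded values of $\zeta$ lie in a disc whose radius depends only on $K$. Taking $K$ large therefore gives each moment bound, and $K=3$ gives the last assertion. ∎
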